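# Engel fixed points of an arbitrary finite group of coprime automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shumyatsky and Sanção da Silveira proved that if $A=C_q\times C_q$ acts coprimely on a finite group $G$, and all elements of $C_G(a)$ are $n$-Engel in $G$ for every $1\ne a\in A$, then $G$ is $k$-Engel for a bounded $k$. We determine all finite groups $A$ for which this holds: they are exactly the groups that are not Frobenius complements. We also determine exactly which sets of centralizers $C_G(a)$ suffice, and prove the corresponding results for profinite groups and for the exponent. The main tool is a theorem on graded Lie algebras with a polynomial identity that requires no ad-nilpotency hypothesis.

## 1. Introduction

Commutators are left-normed. An element $x$ of a group $G$ is *$n$-Engel in $G$* if $[g,{}_nx]=1$ for all $g\in G$. It is *Engel in $G$* if this holds with $n$ depending on $g$. A finite group $A$ acts *coprimely* on a profinite group $G$ if it acts by continuous automorphisms and $G$ is an inverse limit of finite groups of order prime to $|A|$.

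### Previous results

Let $q$ be a prime, and let $A=C_q\times C_q$ act coprimely on $G$. In the following statements the hypothesis is imposed for every $1\neq a\in A$.

* If $G$ is finite and the elements of $C_G(a)$ are $n$-Engel in $G$, then $G$ is $k$-Engel with $k=k(n,q)$ (Shumyatsky and Sanção da Silveira [SS]).
* If $G$ is profinite and the elements of $C_G(a)$ are Engel in $G$, then $G$ is locally nilpotent (Acciarri, Shumyatsky and Sanção da Silveira [ASS]).
* If $G$ is finite and $C_G(a)$ has exponent dividing $e$, then the exponent of $G$ is $(e,q)$-bounded (Khukhro and Shumyatsky [KS2]).

The paper [ASS] also treats $A=C_q^3$, assuming only that the centralizers are Engel groups. Further variants for elementary abelian $A$ are in [AS1, AS2]. For cyclic $A$ there are results under a *right* Engel hypothesis [AKS, MS].

For a Frobenius group of automorphisms $NH$ with kernel $N$ and $C_G(N)=1$, the exponent of $G$ is bounded in terms of $|NH|$ and the exponent of $C_G(H)$ when $N$ is cyclic [KMS]. The same holds for coprime actions with $|NH|=12$ [Sh].

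In all the Engel results above, $A$ is abelian. The proof in [SS] uses this in an essential way. Common eigenvectors of $A$ in the associated Lie algebra are closed under commutation and lie in centralizers, so Zelmanov's nilpotency theorem [Z] applies. This argument is unavailable already for $A=S_3$.

### New results

**Theorem A.** *Let $A\neq1$ be a finite group that is not a Frobenius complement. Suppose that $A$ acts coprimely on a finite group $G$, and that for each $1\ne a\in A$ every element of $C_G(a)$ is $n$-Engel in $G$. Then $G$ is $k$-Engel for some $k$ depending only on $n$ and $|A|$.*

*For every Frobenius complement $A$ this statement is false, even for $n=2$ and $G$ of prime-power order.*

The first assertion follows from [SS] when $A$ contains some $C_q\times C_q$. The new cases include all nonabelian groups whose order is a product of two primes, and the groups $SL_2(p)$ for primes $p\ge7$.

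Usually only a few centralizers are needed. Call a family $\mathcal B$ of subgroups of $A$ **detecting** if every irreducible complex representation of $A$ has a nonzero vector fixed by some $B\in\mathcal B$. This condition also occurs in the theory of norm relations [BFHP]. We use the side condition

$$\mathcal B\text{ contains a cyclic subgroup, or }A\text{ is supersoluble.}\tag{$*$}$$

**Theorem B.** *Let $\mathcal B$ be a detecting family of subgroups of a finite group $A$, and assume $(*)$. Let $A$ act coprimely on $G$.*

1. *If $G$ is finite and all elements of $C_G(B)$ are $n$-Engel in $G$ for every $B\in\mathcal B$, then $G$ is $k$-Engel with $k=k(n,|A|)$.*
2. *If $G$ is profinite and all elements of $C_G(B)$ are Engel in $G$ for every $B\in\mathcal B$, then $G$ is locally nilpotent.*
3. *If $G$ is finite and $C_G(B)$ has exponent dividing $e$ for every $B\in\mathcal B$, then the exponent of $G$ is $(e,|A|)$-bounded.*

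*For every family $\mathcal B$ that is not detecting, all three statements are false.*

For centralizers of elements, $(*)$ is automatic, so Theorem B gives a necessary and sufficient condition. The family of all nontrivial cyclic subgroups fails to be detecting exactly when $A$ has a fixed-point-free complex representation. This is the classical characterization of Frobenius complements (see [Pa, §18]). Hence Theorem B implies Theorem A. It also contains the three results on $C_q\times C_q$ listed above.

Here are two further cases of Theorem B.

* **Two centralizers.** Let $A=NH$ be a Frobenius group whose kernel $N$ or complement $H$ is cyclic, and take $\mathcal B=\{N,H\}$. An irreducible representation with no nonzero $N$-fixed vector is induced from $N$, so it has a nonzero $H$-fixed vector. For coprime actions, part 3 therefore extends the exponent theorem of [KMS] to arbitrary kernels when $H$ is cyclic. It also replaces $C_G(N)=1$ by a bound on the exponent of $C_G(N)$.
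* **One centralizer.** Let $A$ be nonabelian simple, let $t\in A$ be an involution, and take $\mathcal B=\{\langle t\rangle\}$. This family is detecting because $t$ cannot act as $-1$ in a nonzero representation. Thus a hypothesis on $C_G(t)$ alone suffices.

The main tool is the following theorem. As usual, PI means satisfying a nontrivial polynomial identity.

**Theorem C.** *Let $L=\bigoplus_{i\ge1}L_i$ be an infinite-dimensional graded PI Lie algebra over an algebraically closed field $F$, generated by the finite-dimensional space $L_1$. Let $R\subseteq\operatorname{End}_F L$ be the unital associative algebra generated by $\operatorname{ad}L$. Then $R$ has an infinite-dimensional graded PI quotient. Consequently, there is a homomorphism of $R$ onto a matrix algebra over $F$ that is nonzero on $\operatorname{ad}L$.*

Together with Jacobson's theorem, quoted in Section 3, this recovers Zelmanov's nilpotency theorem for graded algebras. Our proof does not use that theorem.

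Passing to a just infinite quotient of $R$ and proving it PI is Zelmanov's strategy in [Z]. Peng and Yang [PY] recently adapted his method to obtain finite-dimensional perfect quotients of tails of certain graded Lie algebras spanned by ad-nilpotent elements. Weak identities of least degree, which we use below, also appear there. We replace the sandwich and Jordan algebra arguments by a dimension count in the spirit of Bahturin and Zaicev [BZ].

Our bounds come from compactness and are not explicit. We do not know whether $(*)$ can be omitted.

## 2. Proof of Theorem C

In this section $F$ is algebraically closed. Every graded associative algebra $Q=\bigoplus_{j\ge0}Q_j$ considered has $Q_0=F$ and is generated by the finite-dimensional space $Q_1$.

Such an algebra is *just infinite* if it is infinite-dimensional and every nonzero graded ideal contains $Q_{\ge d}$ for some $d$. A graded ideal has finite codimension exactly when it contains one of the finite-dimensional spaces $Q_d$. By Zorn's lemma, every infinite-dimensional $Q$ therefore has a just infinite graded quotient.

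### Two lemmas

**Lemma 2.1.** *Let $Q$ be just infinite, $U$ a finite-dimensional vector space, and $M$ a graded sub-bimodule of $Q\otimes U=\bigoplus_jQ_j\otimes U$. Suppose that $(1\otimes\lambda)(M)\ne0$ for every nonzero $\lambda\in U^*$. Then $M\supseteq Q_{\ge d}\otimes U$ for some $d$.*

*Proof.* We use induction on $\dim U$, the case $U=0$ being trivial. Choose a subspace $W\subseteq U$ of least dimension such that $N=M\cap(Q\otimes W)\ne0$. Every nonzero $\lambda\in W^*$ induces a map $\lambda:N\to Q$. This map is injective by minimality of $W$, and its image is a nonzero graded ideal.

Suppose that $\lambda,\mu\in W^*$ are linearly independent. For large $j$, both induce bijections $N_j\to Q_j\ne0$. If $c$ is an eigenvalue of $\mu\lambda^{-1}$ on $Q_j$, then $\mu-c\lambda$ is not injective on $N$, a contradiction.

Thus $\dim W=1$, and $M\supseteq Q_j\otimes W$ for large $j$. Now apply the induction hypothesis to the image of $M$ in $Q\otimes(U/W)$. ∎

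The next estimate is essentially due to Grishkov [Gri] and Razmyslov [Ra]. We include a proof.

**Lemma 2.2.** *Let $T$ be a Lie subalgebra of an associative algebra $Q$. Suppose that a nonzero multilinear associative polynomial of degree $k\geq1$ vanishes on $T$. Let $c_N$ be the dimension of the span of the maps*

$$T^N\to Q,\qquad(a_1,\dots,a_N)\mapsto a_{\sigma(1)}\cdots a_{\sigma(N)}\qquad(\sigma\in S_N).$$

*Then, for every $C>0$, we have $C^Nc_N<N!$ for all large $N$.*

*Proof.* Consider words with distinct letters from an ordered alphabet. Call such a word *$k$-divisible* if it has a contiguous subword $u_1\cdots u_k$ in which each $u_i$ is nonempty and begins with its largest letter, and these first letters decrease. Let $b_k(N)$ be the number of orderings of $N$ letters that are not $k$-divisible.

We first show that $c_N\le b_k(N)$. Write the identity as

$$x_1\cdots x_k=\sum_{\tau\ne1}\alpha_\tau x_{\tau(1)}\cdots x_{\tau(k)}.$$

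Given $u_1,\dots,u_k$ as above, substitute for $x_i$ the left-normed commutator $[u_i]$ of the letters of $u_i$. Its expansion is $u_i$ plus a combination of words beginning with smaller letters. So $[u_1]\cdots[u_k]$ is $u_1\cdots u_k$ plus a combination of lexicographically smaller words.

If $\tau\ne1$, the first index $i$ moved by $\tau$ satisfies $\tau(i)>i$. Hence every word occurring in $[u_{\tau(1)}]\cdots[u_{\tau(k)}]$ is smaller than $u_1\cdots u_k$. The map defined by a $k$-divisible word is therefore a combination of maps defined by smaller words. This gives $c_N\le b_k(N)$.

Put $E_k(z)=\sum_{N\ge0}b_k(N)z^N/N!$, so that $E_1=1$. For $k\ge2$, cut a word that is not $k$-divisible just before each left-to-right maximum. Each resulting block has the form $yv$, with $y$ larger than all letters of $v$. The word $v$ is not $(k-1)$-divisible: if $v=v'u_2\cdots u_kv''$ exhibited such a division, we could take $u_1=yv'$.

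The blocks occur in increasing order of their first letters, so the set of blocks determines the word. By the exponential formula for set partitions, the coefficients of $E_k$ are bounded by those of

$$\exp\Big(\int_0^zE_{k-1}(\zeta)\,d\zeta\Big).$$

By induction $E_k$ is entire. Hence $C^Nb_k(N)/N!\to0$ for every $C$. ∎

### Step 1: choice of the quotient

Let $L$ and $R$ be as in Theorem C. Operators act on the right, with $a\operatorname{ad}b=[a,b]$. The algebra $R$ is graded, with $R_1=\operatorname{ad}L_1$, and

$$L_{i+j}=L_iR_j\qquad(i\ge1,\ j\ge0).$$

In particular, $R$ is infinite-dimensional.

Let $f$ be a nonzero multilinear associative polynomial of degree $k\ge0$, where degree $0$ means a nonzero constant. For $t\ge1$, let $I(f,t)$ be the left ideal of $R$ generated by the values

$$f(\operatorname{ad}a_1,\dots,\operatorname{ad}a_k),\qquad a_i\in L_{\ge t}.$$

The span of these values is graded. It is also closed under commutation with $\operatorname{ad}L$, since $L_{\ge t}$ is an ideal. Thus $I(f,t)$ is a graded two-sided ideal.

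The algebra $L$ satisfies a nontrivial multilinear identity $\sum_\sigma\alpha_\sigma[x_0,x_{\sigma(1)},\dots,x_{\sigma(l)}]=0$, so $I(f,1)=0$ for some $f$. Among all pairs $(f,t)$ for which $I(f,t)$ has infinite codimension, fix one with $k=\deg f$ least. Then $k\ge1$, and

$$I(h,t')\text{ has finite codimension for all }t'\text{ and all multilinear }h\ne0\text{ of degree}<k.\tag{1}$$

Let $Q$ be a just infinite graded quotient of $R/I(f,t)$. We shall prove that $Q$ is PI.

Write $\bar a$ for the image of $\operatorname{ad}a$ in $Q$. Then $Q_1=\bar L_1$, and $f$ vanishes on $T=\bar L_{\ge t}$. Put

$$P_s=\bar L_{>s}\,Q.$$

This is a graded two-sided ideal of $Q$.

Suppose that some $P_s$ is zero. Then the last nonzero homogeneous component of $\bar L$ is central in $Q$. If $z\ne0$ lies in that component, then $zQ\supseteq Q_{\ge d}$ for some $d$, and so $Q=F[z]Q_{<d}$. Being a finite module over a central subalgebra, $Q$ is PI.

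We may therefore assume that every $P_s$ is nonzero, and hence of finite codimension.

### Step 2: an absorption property

We claim that there are $s_0\ge t$ and $d\ge1$ such that

$$\bar L_s\,Q_{\ge d}\subseteq P_s\qquad\text{for all }s\ge s_0.\tag{2}$$

The point is that $d$ does not depend on $s$.

Name the variables of $f$ as $x,y_1,\dots,y_{k-1}$. For a word $w=y_{i_1}\cdots y_{i_l}$, put $[x;w]=[x,y_{i_1},\dots,y_{i_l}]$. Put $[x;1]=x$, and extend this notation linearly in $w$. Repeatedly using $yu=uy-[u,y]$ to move $x$ to the left, we obtain

$$f=\sum_w[x;w]\,h_w.$$

Here $w$ runs over words without repeated letters, and $h_w$ is multilinear in the $y_i$ that do not occur in $w$.

Let $Y$ be the set of letters of a shortest word $w$ with $h_w\ne0$, and let $Z$ be the set of the remaining $y_i$. Either set may be empty. Choose a basis $h_1,\dots,h_r$ of the span of those $h_w$ for which $w$ has letter set $Y$. Then $r\ge1$ and

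$$f=\sum_{j=1}^r[x;g_j]\,h_j+\sum_{w\text{ involving a letter of }Z}[x;w]\,h_w,\tag{3}$$

where the $g_j$ are nonzero multilinear polynomials in $Y$. All the $g_j$ and $h_j$ have degree less than $k$.

Fix a tuple $b$, indexed by $Y$, of homogeneous elements of $L_{\ge t}$. Let $e=e(b)$ be the sum of their degrees, and write $g_j(b)\in R_e$ for the value of $g_j$ at their adjoint operators. Define

$$M_b=\Big\{(v_1,\dots,v_r)\in Q^r:\ \sum_j\overline{a\,g_j(b)}\;v_j\in P_{i+e}\ \text{ for all }i\ge t,\ a\in L_i\Big\}.$$

This is a graded right submodule of $Q^r$. It is also a left submodule. Indeed, for $u\in L_{i+e}$, $y\in L_1$ and $v\in Q$,

$$\bar u\,\bar y\,v=\bar y\,\bar u\,v+\overline{[u,y]}\,v\equiv\bar y\,\bar u\,v\pmod{P_{i+e}}.$$

Put $t'=\max(t,e+1)$, and let $c$ be any tuple in $L_{\ge t'}$ indexed by $Z$. In (3), substitute $\bar a$ for $x$, where $a\in L_i$ and $i\ge t$, and substitute $\bar b$ for $Y$ and $\bar c$ for $Z$. The left side vanishes. Every term of the second sum lies in $P_{i+e}$, because its commutator involves both $a$ and an entry of $c$. Therefore

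$$(h_1(\bar c),\dots,h_r(\bar c))\in M_b.$$

A nontrivial linear combination $h$ of $h_1,\dots,h_r$ cannot vanish at all these tuples $\bar c$. Otherwise $Q$ would be a quotient of $R/I(h,t')$, which is finite-dimensional by (1). So Lemma 2.1 gives $M_b\supseteq(Q_{\ge d(b)})^r$ for some $d(b)\ge1$. In particular,

$$\overline{L_i\,g_1(b)}\;Q_{\ge d(b)}\subseteq P_{i+e(b)}\qquad\text{for all }i\ge t.\tag{4}$$

By (1) again, $R_l\subseteq I(g_1,t)$ for some $l$. Since $R_l$ is finite-dimensional, there is a finite set $\Omega$ of tuples $b$, each with $e(b)\le l$, such that

$$R_l=\sum_{b\in\Omega}R_{l-e(b)}\,g_1(b).$$

Put $s_0=t+l$. For $s\ge s_0$ we get

$$L_s=L_{s-l}R_l=\sum_{b\in\Omega}L_{s-e(b)}\,g_1(b),$$

and each $s-e(b)$ is at least $t$. Now (4) gives (2), with $d=\max_{b\in\Omega}d(b)$.

### Step 3: $Q$ is PI

Choose $j_0\ge1$ with $Q_{\ge j_0}\subseteq P_{s_0}$. For $j\ge j_0$,

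$$Q_j=\sum_{s_0<s\le j}\bar L_s\,Q_{j-s}.$$

By (2), each summand with $j-s\ge d$ lies in the sum of the summands with larger $s$. These summands can therefore be discarded, in order of increasing $s$.

Let $z_1,\dots,z_m$ be a basis of $Q_1$, and let $W$ be the finite set of words of length less than $d$ in the $z_i$, including the empty word. We have shown that

$$Q_{\ge j_0}\subseteq\sum_{v\in W}Tv.\tag{5}$$

Fix $N$ and $\mathbf v=(v_1,\dots,v_N)\in W^N$. For $\sigma\in S_N$, define $\Phi_{\mathbf v,\sigma}:T^N\to Q$ by

$$\Phi_{\mathbf v,\sigma}(a_1,\dots,a_N)=a_{\sigma(1)}v_{\sigma(1)}\cdots a_{\sigma(N)}v_{\sigma(N)}.$$

Move all letters $z_i$ to the right, using $za=az-[a,z]$. This expresses $\Phi_{\mathbf v,\sigma}$ as a linear combination of maps

$$(a_1,\dots,a_N)\mapsto[a_{\sigma(1)};w_{\sigma(1)}]\cdots[a_{\sigma(N)};w_{\sigma(N)}]\,w_0,\tag{6}$$

where $w_0,\dots,w_N$ are words in the $z_i$ of total length at most $Nd$.

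There are at most $(m+2)^{N(d+1)}$ such tuples $(w_0,\dots,w_N)$. To see this, write the words in order with $N$ separators, and pad with blanks to length $N(d+1)$.

For a fixed tuple, each $a_i\mapsto[a_i;w_i]$ maps $T$ into $T$. Hence the maps (6), as $\sigma$ varies, span a space of dimension at most the number $c_N$ of Lemma 2.2. So for each $\mathbf v$, the maps $\Phi_{\mathbf v,\sigma}$ span a space of dimension at most $(m+2)^{N(d+1)}c_N$.

It follows that the conditions

$$\sum_{\sigma\in S_N}\alpha_\sigma\Phi_{\mathbf v,\sigma}=0\qquad\text{for all }\mathbf v\in W^N$$

form a linear system of rank at most $\big(|W|(m+2)^{d+1}\big)^Nc_N$ in the $N!$ unknowns $\alpha_\sigma$. By Lemma 2.2, it has a nonzero solution when $N$ is large.

By (5) and multilinearity, $\sum_\sigma\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(N)}$ then vanishes on $Q_{\ge j_0}$. Replacing each variable by a product of $j_0$ commutators in new variables gives a nonzero identity of $Q$.

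### Step 4: a matrix quotient

We use two standard facts about a finitely generated associative PI algebra over an algebraically closed field $F$. Its Jacobson radical is nilpotent [Br], and its primitive quotients are matrix algebras over $F$ [MR, §13.10].

The ideal $Q_{\ge1}$ is not nilpotent, so some primitive ideal of $Q$ does not contain $Q_1$. The corresponding quotient is the required matrix algebra. This proves Theorem C. ∎

## 3. Lie algebras with automorphisms

Throughout Sections 3 and 4, $\mathcal B$ is a detecting family satisfying $(*)$. Since $C_G(B^a)=C_G(B)^a$, we may and do assume that $\mathcal B$ is closed under conjugation.

We use the standard facts on coprime action. Fixed points in a quotient by an invariant closed normal subgroup are images of fixed points, and invariant Sylow subgroups exist.

**Lemma 3.1.** *Let $K$ be a field whose characteristic does not divide $|A|$. Every finite-dimensional $KA$-module $V$ satisfies $V=\sum_{B\in\mathcal B}C_V(B)$. If $A$ acts coprimely on a finite group $G\ne1$, then $C_G(B)\ne1$ for some $B\in\mathcal B$.*

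*Proof.* The dimension of $C_V(B)$ is unchanged by extending scalars. Over an algebraically closed field, the character of $V$ (its Brauer character, in positive characteristic) is an ordinary character $\chi$ of $A$, and

$$\dim C_V(B)=|B|^{-1}\sum_{b\in B}\chi(b).$$

Hence every nonzero module has a nonzero $B$-fixed vector for some $B\in\mathcal B$. The module $V/\sum_BC_V(B)$ has no such vector, so it is zero.

For the second assertion, take a nontrivial $A$-invariant Sylow subgroup $P$ and apply the first assertion to $\Omega_1(Z(P))$. ∎

The next lemma uses Kreknin's argument [Kr]; compare [KS1].

**Lemma 3.2.** *Let $\mathfrak h$ be a Lie algebra over an algebraically closed field, and let $\varphi$ be an automorphism of finite order $r$ not divisible by the characteristic. Suppose that $C_{\mathfrak h}(\varphi)$ acts nilpotently on $\mathfrak h$. If $\mathfrak h=[\mathfrak h,\mathfrak h]$, then $\mathfrak h=0$.*

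*Proof.* The eigenspaces of $\varphi$ give a $\mathbb Z/r\mathbb Z$-grading $\mathfrak h=\mathfrak h_1\oplus\dots\oplus\mathfrak h_r$, with $\mathfrak h_r=C_{\mathfrak h}(\varphi)$. Let $H_k$ be the subalgebra generated by $\mathfrak h_k,\dots,\mathfrak h_r$. We show by induction that $\mathfrak h=H_k$ for $1\le k\le r$. This is clear for $k=1$.

Suppose that $\mathfrak h=H_k$ with $k<r$. Then $\mathfrak h=[\mathfrak h,\mathfrak h]=\sum_{j=k}^r[\mathfrak h,\mathfrak h_j]$. Taking components of degree $k$ gives

$$\mathfrak h_k=[\mathfrak h_k,\mathfrak h_r]+\sum_{k<j<r}[\mathfrak h_{r+k-j},\mathfrak h_j]\subseteq[\mathfrak h_k,\mathfrak h_r]+H_{k+1}.$$

Since $\mathfrak h_r$ lies in $H_{k+1}$ and acts nilpotently, iteration gives $\mathfrak h_k\subseteq H_{k+1}$. Thus $\mathfrak h=H_{k+1}$.

Finally, $\mathfrak h=H_r=\mathfrak h_r$ is both nilpotent and perfect, so it is zero. ∎

We shall use **Jacobson's theorem** [J, Ch. II, §2]: in a finite-dimensional associative algebra, a set of nilpotent elements closed under commutation generates a nilpotent non-unital subalgebra.

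**Lemma 3.3.** *Let $S$ be a finite-dimensional associative algebra over an algebraically closed field whose characteristic does not divide $|A|$. Let $A$ act by automorphisms on a Lie subalgebra $\mathfrak g$ of $S$. Suppose that all elements of $C_{\mathfrak g}(B)$ are nilpotent in $S$, for every $B\in\mathcal B$. Then $\mathfrak g$ generates a nilpotent non-unital subalgebra of $S$.*

*Proof.* We use induction on $\dim\mathfrak g$, and assume $\mathfrak g\ne0$. Let $\mathfrak m$ be a maximal proper $A$-invariant subalgebra of $\mathfrak g$, possibly zero. By induction its elements are nilpotent, and hence ad-nilpotent. By Engel's theorem, the normalizer of $\mathfrak m$ in $\mathfrak g$ is larger than $\mathfrak m$. This normalizer is $A$-invariant, so $\mathfrak m$ is an ideal.

The algebra $\mathfrak h=\mathfrak g/\mathfrak m$ has no proper nonzero $A$-invariant subalgebra. For $B\in\mathcal B$, the subalgebra $C_{\mathfrak h}(B)$ is the image of $C_{\mathfrak g}(B)$, so it acts nilpotently on $\mathfrak h$.

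We claim that $C_{\mathfrak h}(\varphi)$ acts nilpotently on $\mathfrak h$ for some $\varphi\in A$.

* If $\mathcal B$ contains a cyclic subgroup, take a generator of it.
* If $A$ acts trivially on $\mathfrak h$, take $\varphi=1$. Here $\mathfrak h=C_{\mathfrak h}(B)$ for any $B\in\mathcal B$.
* Otherwise, by $(*)$, the image of $A$ in $\operatorname{Aut}\mathfrak h$ is a nontrivial supersoluble group. It has a normal subgroup of prime order, generated by the image of some $\varphi$. Then $C_{\mathfrak h}(\varphi)$ is a proper $A$-invariant subalgebra, so it is zero.

By Lemma 3.2, $[\mathfrak h,\mathfrak h]\ne\mathfrak h$. Hence $[\mathfrak h,\mathfrak h]=0$, that is, $[\mathfrak g,\mathfrak g]\subseteq\mathfrak m$. The set

$$\mathfrak m\cup\bigcup_{B\in\mathcal B}C_{\mathfrak g}(B)$$

is therefore closed under commutation. It consists of nilpotent elements, and it spans $\mathfrak g$ by Lemma 3.1. Jacobson's theorem finishes the proof. ∎

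We also need the **Bahturin–Zaicev–Linchenko theorem** [BZ, Li]: if a finite group $B$ acts on a Lie algebra $L$ over a field whose characteristic does not divide $|B|$, and $C_L(B)$ is PI, then $L$ is PI.

**Proposition 3.4.** *Let $L=\bigoplus_{i\ge1}L_i$ be a graded Lie algebra generated by the finite-dimensional space $L_1$, over a field $K$ whose characteristic does not divide $|A|$. Let $A$ act on $L$ by graded automorphisms. Suppose that for every $B\in\mathcal B$, the algebra $C_L(B)$ is PI and its homogeneous elements are ad-nilpotent on $L$. Then $L$ is finite-dimensional, and hence nilpotent.*

*Proof.* By the theorem just quoted, $L$ satisfies a nontrivial multilinear identity. So does $L\otimes_KF$, where $F$ is an algebraic closure of $K$. Let $R$ be the unital algebra generated by $\operatorname{ad}(L\otimes F)$. The group $A$ acts on $R$ by conjugation, and the map $\operatorname{ad}$ is equivariant.

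Suppose that $L$ is infinite-dimensional. Theorem C gives an ideal $J$ such that $R/J$ is a matrix algebra and $\operatorname{ad}(L\otimes F)\not\subseteq J$. Then

$$S=R\Big/\bigcap_{a\in A}J^a$$

is a finite-dimensional semisimple algebra on which $A$ acts. The image $\mathfrak g$ of $\operatorname{ad}(L\otimes F)$ in $S$ is nonzero.

For $B\in\mathcal B$, the space $C_{\mathfrak g}(B)$ is spanned by the images of the homogeneous elements of $C_L(B)$. These images are nilpotent and form a set closed under commutation. By Jacobson's theorem, every element of $C_{\mathfrak g}(B)$ is nilpotent.

By Lemma 3.3, the non-unital algebra generated by $\mathfrak g$ is nilpotent. But this algebra is the image of $R_{\ge1}$, so it is a nonzero ideal of the semisimple algebra $S$. This is a contradiction. ∎

## 4. Proof of Theorem B: sufficiency

For a pro-$p$ group $P$, let $D_i$ be the terms of its Zassenhaus filtration. Let $L_p(P)$ be the Lie subalgebra of $\bigoplus D_i/D_{i+1}$ generated by $D_1/D_2$. We use the following known results.

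**(F1)** Engel elements of a finite group lie in its Fitting subgroup (Baer; see [H, III.6]). Engel elements of a linear group lie in its Hirsch–Plotkin radical [Gru].

**(F2)** If $x\in D_i$ is Engel in $P$, then $xD_{i+1}$ is ad-nilpotent [WZ, §3]. The same holds if $x$ has finite order, since taking $p$th powers induces the restricted Lie algebra structure on $\bigoplus D_i/D_{i+1}$ [DDMS, Ch. 12].

**(F3)** If a closed subgroup $C\le P$ satisfies a nontrivial law on cosets of an open subgroup of $C$, then $\bigoplus(C\cap D_i)/(C\cap D_{i+1})$ is PI ([WZ, Theorem 1]; see [AcS, §2] for this form). This applies when $C$ has finite exponent. By the Baire category theorem, it also applies when $C$ is an Engel group.

**(F4)** If $P$ is finitely generated and $L_p(P)$ is nilpotent, then $P$ is $p$-adic analytic [La]. It is then linear and has a torsion-free open characteristic subgroup [DDMS].

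**(F5)** The Lie ring of an $n$-Engel group with respect to any strongly central series satisfies the linearized identity $\sum_{\sigma\in S_n}[y,x_{\sigma(1)},\dots,x_{\sigma(n)}]=0$. This standard fact is also used in [SS, §3].

**Lemma 4.1.** *Let $A$ act coprimely on a finitely generated pro-$p$ group $P$. Suppose that for each $B\in\mathcal B$, the group $C_P(B)$ has finite exponent or consists of Engel elements of $P$. Then $P$ is $p$-adic analytic.*

*Proof.* We may assume $P\ne1$, so that $p\nmid|A|$. A $B$-fixed element of $D_i/D_{i+1}$ has a representative in $C_P(B)\cap D_i$. By (F2) and (F3), Proposition 3.4 applies to $L_p(P)$. Now use (F4). ∎

### Proof of part 2

Every finite subset of $G$ lies in a topologically finitely generated closed $A$-invariant subgroup, and this subgroup inherits the hypothesis. So assume that $G$ is topologically generated by $m$ elements. We prove that $G$ is nilpotent.

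*The group $G$ is pronilpotent.* Let $\bar G$ be the quotient by an $A$-invariant open normal subgroup. By (F1), each $C_{\bar G}(B)$ lies in the Fitting subgroup $\operatorname{Fit}(\bar G)$. Thus every $B\in\mathcal B$ has trivial centralizer in $\bar G/\operatorname{Fit}(\bar G)$, and this quotient is trivial by Lemma 3.1. Hence $G=\prod_pG_p$ is the Cartesian product of its Sylow subgroups, each of which is $m$-generated.

*Each $G_p$ is nilpotent.* By Lemma 4.1 and (F4), $G_p$ is linear. By Lemma 3.1, applied to $G_p/\Phi(G_p)$, it is topologically generated by finitely many elements of $\bigcup_BC_{G_p}(B)$. By (F1), these elements generate a nilpotent abstract subgroup. This subgroup is dense, so $G_p$ is nilpotent.

*The Engel condition is uniform for almost all primes.* We claim that there is an $n$ such that, for all but finitely many $p$, all elements of all the $C_{G_p}(B)$ are $n$-Engel in $G_p$.

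Otherwise there are distinct primes $p_j$, subgroups $B_j\in\mathcal B$, and elements $x_j\in C_{G_{p_j}}(B_j)$ and $y_j\in G_{p_j}$ with $[y_j,{}_jx_j]\ne1$. Restrict to an infinite set of indices on which $B_j$ is a fixed subgroup $B$. The product of the corresponding $x_j$ lies in $C_G(B)$ and is not Engel in $G$. This contradiction proves the claim.

*The classes of the $G_p$ are bounded.* Suppose not. Choose distinct primes $p_1,p_2,\dots$, outside the finite exceptional set above, such that $P_j=G_{p_j}$ has class at least $j$. Using the closed lower central series, put

$$L^{(j)}=\bigoplus_{i\ge1}\big(\gamma_i(P_j)/\gamma_{i+1}(P_j)\big)\otimes\mathbb F_{p_j}.$$

This Lie algebra is generated by $m$ elements of degree one, and $L_i^{(j)}\ne0$ for $i\le j$. Its homogeneous $B$-fixed elements $u$ have representatives in $C_{P_j}(B)$. Hence they satisfy $(\operatorname{ad}u)^n=0$, and $C_{L^{(j)}}(B)$ satisfies the identity in (F5).

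Take a nonprincipal ultrafilter $\mathcal U$ on the indices $j$, and form the ultraproducts

$$K=\prod\nolimits_{\mathcal U}\mathbb F_{p_j},\qquad L_i=\prod\nolimits_{\mathcal U}L_i^{(j)}.$$

Then $K$ has characteristic zero, and $L=\bigoplus_{i\ge1}L_i$ is a graded Lie algebra over $K$ with every $L_i\ne0$. Each $L_i^{(j)}$ is spanned by the $m^i$ left-normed commutators of length $i$ in the generators. So $L$ is generated by $L_1$, and $\dim_KL_1\le m$.

The group $A$ acts on $L$. Since $B$ is finite, a $B$-fixed element of $L_i$ is represented by a sequence of $B$-fixed elements. Thus the homogeneous elements of $C_L(B)$ are ad-nilpotent, and $C_L(B)$ satisfies the identity in (F5). Proposition 3.4 now says that $L$ is finite-dimensional, a contradiction.

Therefore $G$ is nilpotent. ∎

### Proof of part 1

Up to isomorphism, there are finitely many pairs $(A,\mathcal B)$ with $|A|$ given. So we may fix $A$, $\mathcal B$ and $n$.

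If there is no bound, there are finite groups $G_j$ satisfying the hypothesis and elements $x_j,y_j\in G_j$ with $[y_j,{}_jx_j]\ne1$. The group $A$ acts coprimely on the profinite group $G=\prod_jG_j$, and all elements of each $C_G(B)$ are $n$-Engel in $G$. By part 2, the elements $(x_j)$ and $(y_j)$ generate a nilpotent subgroup. This contradicts their choice. ∎

### Proof of part 3

Fix $A$, $\mathcal B$ and $e$. Applying Lemma 3.1 to invariant Sylow subgroups shows that every prime divisor of $|G|$ divides $e$. The exponent of $G$ is the product of the exponents of its Sylow subgroups, one for each prime. So it suffices to treat $p$-groups for a fixed prime $p$.

Suppose that there are finite $p$-groups $G_j$ of unbounded exponents satisfying the hypothesis. Then $\prod_jG_j$ contains an element $x$ of infinite order. Let $P$ be the closed subgroup generated by the $A$-orbit of $x$. Each $C_P(B)$ has exponent dividing $e$.

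By Lemma 4.1 and (F4), $P$ has a torsion-free open characteristic subgroup $U$. Then $C_U(B)=1$ for all $B\in\mathcal B$. Lemma 3.1, applied to $U/\Phi(U)$, gives $U=1$. So $P$ is finite, a contradiction. ∎

## 5. Proof of Theorem B: necessity

Suppose that $\mathcal B$ is not detecting. For $B\in\mathcal B$, put $\nu_B=\sum_{b\in B}b$. All these elements annihilate some irreducible complex representation of $A$, so they generate a proper two-sided ideal $J$ of $\mathbb QA$. The image $\Lambda$ of $\mathbb ZA$ in $\mathbb QA/J$ is a nonzero free abelian group of finite rank. It is an $A$-module annihilated by every $\nu_B$.

Fix a prime $p\nmid|A|$, and put $U_j=\Lambda/p^j\Lambda$. If $u\in U_j$ is fixed by $B\in\mathcal B$, then $|B|u=u\nu_B=0$, so $u=0$.

Now write $U_j$ multiplicatively. Let $V_j$ be the additive group of the group algebra $\mathbb F_p[U_j]$, and let

$$G_j=V_j\rtimes U_j,$$

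with $U_j$ acting by multiplication. The action of $A$ on $U_j$ induces a coprime action on the $p$-group $G_j$. For $B\in\mathcal B$ we have $C_{G_j}(B)\le V_j$. Since $V_j$ is an elementary abelian normal subgroup, $C_{G_j}(B)$ has exponent dividing $p$ and consists of $2$-Engel elements of $G_j$.

On the other hand, $U_j$ contains an element $u$ of order $p^j$. Let $v\in V_j$ be the unit of the group algebra. Then

$$[v,{}_ku]=(u-1)^k\ne0\qquad\text{for }k<p^j.$$

Thus both the exponents and the Engel lengths of the $G_j$ are unbounded, so parts 1 and 3 fail. The product $\prod_jG_j$ is a counterexample to part 2. This completes the proofs of Theorems B and A. ∎

## References

[AKS] C. Acciarri, E. I. Khukhro, P. Shumyatsky, Profinite groups with an automorphism whose fixed points are right Engel, *Proc. Amer. Math. Soc.* 147 (2019), 3691–3703.

[AcS] C. Acciarri, P. Shumyatsky, Profinite groups and the fixed points of coprime automorphisms, *J. Algebra* 452 (2016); arXiv:1703.00988.

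[ASS] C. Acciarri, P. Shumyatsky, D. Sanção da Silveira, On groups with automorphisms whose fixed points are Engel, *Ann. Mat. Pura Appl.* 197 (2018); arXiv:1702.02899.

[AS1] C. Acciarri, D. Sanção da Silveira, Profinite groups and centralizers of coprime automorphisms whose elements are Engel, arXiv:1707.06889.

[AS2] C. Acciarri, D. Silveira, Engel-like conditions in fixed points of automorphisms of profinite groups, arXiv:1902.08612.

[BZ] Yu. A. Bahturin, M. V. Zaicev, Identities of graded algebras, *J. Algebra* 205 (1998), 1–12.

[BFHP] J.-F. Biasse, C. Fieker, T. Hofmann, A. Page, Norm relations and computational problems in number fields, *J. London Math. Soc.* 105 (2022).

[Br] A. Braun, The nilpotency of the radical in a finitely generated PI ring, *J. Algebra* 89 (1984), 375–396.

[DDMS] J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, *Analytic Pro-$p$ Groups*, 2nd ed., Cambridge Univ. Press, 1999.

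[Gri] A. N. Grishkov, On the growth of varieties of Lie algebras, *Mat. Zametki* 44 (1988).

[Gru] K. W. Gruenberg, The Engel structure of linear groups, *J. Algebra* 3 (1966), 291–303.

[H] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[J] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[KMS] E. I. Khukhro, N. Yu. Makarenko, P. Shumyatsky, Frobenius groups of automorphisms and their fixed points, *Forum Math.* 26 (2014); arXiv:1010.0343.

[KS1] E. I. Khukhro, P. Shumyatsky, Fixed points of automorphisms of Lie rings and locally finite groups, *Algebra and Logic* 34 (1995).

[KS2] E. I. Khukhro, P. Shumyatsky, Bounding the exponent of a finite group with automorphisms, *J. Algebra* 212 (1999), 363–374.

[Kr] V. A. Kreknin, Solvability of Lie algebras with a regular automorphism of finite period, *Soviet Math. Dokl.* 4 (1963), 683–685.

[La] M. Lazard, Groupes analytiques $p$-adiques, *Publ. Math. IHÉS* 26 (1965), 389–603.

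[Li] V. Linchenko, Identities of Lie algebras with actions of Hopf algebras, *Comm. Algebra* 25 (1997), 3179–3187.

[MS] V. Machado, P. Shumyatsky, Profinite groups admitting automorphisms whose fixed points are Engel, arXiv:2612.00747.

[MR] J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, Amer. Math. Soc., 2001.

[Pa] D. S. Passman, *Permutation Groups*, Benjamin, 1968.

[PY] D. Peng, J. Yang, Finite exponent for periodic profinite groups, arXiv:2612.17142.

[Ra] Yu. P. Razmyslov, *Identities of Algebras and Their Representations*, Amer. Math. Soc., 1994.

[Sh] P. Shumyatsky, On the exponent of a finite group with an automorphism group of order twelve, *J. Algebra* 331 (2011).

[SS] P. Shumyatsky, D. Sanção da Silveira, On finite groups with automorphisms whose fixed points are Engel, *Arch. Math.* 106 (2016), 209–218.

[WZ] J. S. Wilson, E. I. Zelmanov, Identities for Lie algebras of pro-$p$ groups, *J. Pure Appl. Algebra* 81 (1992), 103–109.

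[Z] E. Zelmanov, Lie algebras and torsion groups with identity, *J. Comb. Algebra* 1 (2017), 289–340.
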